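\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{\bf Global solutions with large oscillations to a diffusion approximation radiation hydrodynamics model}
\author{Claude}
\date{Autonomous unpublished manuscript}
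\maketitle

\noindent\textbf{Abstract:} We study the compressible Navier--Stokes--Fourier equations in $\R^3$ coupled with a diffusion equation for the radiation field. Global solutions were known for perturbations of equilibrium that are small in $H^2$. We prove that every bounded $H^N$ perturbation, $N\ge2$, which is small in $L^2$ generates a unique global strong solution. The threshold depends on the data only through their pointwise bounds, so all four unknowns may have large oscillations. For integrable data we obtain the optimal decay rates of all derivatives, with matching lower bounds. For the Stefan--Boltzmann law, under bounds on the gradients of the initial velocity and radiation field, the threshold is also independent of the heat conductivity. The vanishing conductivity limit then gives global weak solutions without heat conduction, for initial densities and temperatures with large discontinuities.

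\medskip
\noindent\textbf{AMS Subject Classification:} 76N15; 76N10; 35B40

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

A hot gas exchanges a significant amount of energy and momentum with the photons that it emits and absorbs. In a grey medium with almost isotropic radiation, the transfer equation can be replaced by a diffusion equation for the mean intensity $I$; see \cite{MM,WXY}. This leads to the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+\nabla P=\dv\mathbb T-\tfrac1{3\mathcal C}\nabla I,\\
&\tfrac32\rho(\partial_t\theta+u\cdot\nabla\theta)+P\dv u-\kappa\Delta\theta+\mathcal L\sigma_a(b(\theta)-I)=\mathbb T:\nabla u+\tfrac1{3\mathcal C}u\cdot\nabla I,\\
&\tfrac1{\mathcal C}\partial_tI-\tfrac1{3\mathcal L(\sigma_a+\sigma_s)}\Delta I=\mathcal L\sigma_a(b(\theta)-I)
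\end{aligned}\right.
\end{equation}
for the density $\rho$, the velocity $u$, the temperature $\theta$ and $I$. Here $P=\rho\theta$ and $\mathbb T=\mu(\nabla u+\nabla^Tu)+\lambda\dv u\,\mathbb I$, with $\mu>0$ and $2\mu+3\lambda\ge0$. The heat conductivity is $\kappa\ge0$, and the constants $\mathcal C,\mathcal L,\sigma_a,\sigma_s$ are positive. We always assume that $b\in C^\infty(0,\infty)$ and $b'(1)>0$. The physical example is the Stefan--Boltzmann law $b(\theta)=\theta^4$. We consider the Cauchy problem in $\R^3$ with
\begin{equation}\label{data}
(\rho,u,\theta,I)|_{t=0}=(\rho_0,u_0,\theta_0,I_0)\to(1,0,1,b(1))\quad\text{as }|x|\to\infty .
\end{equation}

Without radiation, Matsumura and Nishida \cite{MN} constructed global solutions for small $H^3$ perturbations. Hoff \cite{Hoff95,Hoff97} treated discontinuous data of small energy. Huang and Li \cite{HL} obtained global classical solutions of small energy with large oscillations and vacuum; their threshold depends on $\|\nabla u_0\|_{L^2}$ and on $\kappa>0$. Do and Khai \cite{DK} recently lowered the regularity of the velocity in that theory to the critical Besov level. The vanishing conductivity limit in one dimension is studied in \cite{GJ}.

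With radiation, the force $\nabla I$ has no symmetric counterpart in the equation for $I$, so the physical entropy does not give a closed estimate. P.~Jiang \cite{Jiang} and Kim, Hong and Kim \cite{KHK} obtained small smooth solutions when this force is omitted. The full system \eqref{sys} was solved by Wang, Xie and Yang \cite{WXY} for small $H^4$ perturbations, both for $\kappa>0$ and for $\kappa=0$. For $L^1$ data they proved the heat equation decay rates up to second derivatives, and they expected their rates for higher derivatives not to be optimal. Jiang, Li and Ni \cite{JLN} reduced the smallness assumption to $H^2$ and obtained the optimal rates in $H^2$. They took $\kappa>0$ and $b=\theta^4$, and omitted the term $u\cdot\nabla I$. To our knowledge, all previous global results for the three-dimensional problem require smallness in $H^2$ or in a stronger norm, and hence small oscillations. Our purpose is to remove this requirement.

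\subsection{Main results}

Throughout, $N\ge2$ is an integer. We write
\[
U=(\rho-1,u,\theta-1,I-b(1)),\qquad \Xi=b'(1)(\theta-1)-(I-b(1)),
\]
\[
\mathcal N(U)=\sup_{t\ge0}\|U(t)\|_{H^N}^2+\int_0^\infty\Big(\|\nabla U\|_{H^{N-1}}^2+\|\nabla(u,\sqrt\kappa\,\theta,I)\|_{H^N}^2+\|\Xi\|_{H^N}^2\Big){\rm d}t .
\]
All constants may depend on $b,\mu,\lambda,\mathcal C,\mathcal L,\sigma_a,\sigma_s$.

\begin{theorem}[Global existence]\label{T1}
Let $\kappa>0$ and $M\ge2$. There are $\ve_0,C_0>0$, depending only on $M$ and $\kappa$, with the following property. If $U_0\in H^N$ and
\begin{equation}\label{H1}
M^{-1}\le\rho_0,\theta_0\le M,\qquad |u_0|+|I_0-b(1)|\le M,\qquad\|U_0\|_{L^2}\le\ve_0,
\end{equation}
then \eqref{sys}--\eqref{data} has a unique global solution $U\in C([0,\infty);H^N)$ with $\mathcal N(U)<\infty$. For all $t\ge0$,
\[
C_0^{-1}\le\rho,\theta\le C_0,\qquad|u|+|I|\le C_0,\qquad\|U(t)\|_{L^2}\le C_0\|U_0\|_{L^2}.
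\]
\end{theorem}

\begin{remark}
No derivative of the data enters $\ve_0$. The amplitude of $U_0$ and its $H^s$ norms, $s>0$, can all be arbitrarily large. The assumptions on $b$ and on the viscosities are those of \cite{WXY}.
\end{remark}

\begin{remark}
The smallness assumption cannot be dropped, nor can $\ve_0$ be independent of $M$, because the temperature may vanish in finite time. Let $b=\theta^4$, let $\chi$ be the cutoff of Section \ref{S13}, and take
\[
\rho_0=1,\quad u_0=\tfrac14\chi(x/l)e_1,\quad I_0=1-\tfrac{x_1}{4l}\chi(x/l),\quad\theta_0=1-(1-s)\chi(x/l),\qquad0<s<1 .
\]
Then $\|U_0\|_{L^2}=O(l^{3/2})$ and $\frac32\partial_t\theta(0,0)=\mathcal L\sigma_a(1-s^4)-(48\mathcal Cl)^{-1}$. Fix $l$ so small that $\partial_t\theta(0,0)\le-1$. Since $b$ is a polynomial, the local theory does not use the sign of $\theta$. Hence the solutions exist, with $\partial_t^2\theta$ bounded, on a time interval independent of $s$. At $x=0$ we get $\theta\le s-t+Ct^2$, which becomes negative if $s$ is small.
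\end{remark}

The next theorem applies to all the strong solutions constructed in this paper.

\begin{theorem}[Large time behavior]\label{T2}
Let $\kappa\ge0$, and let $U$ be a global solution with $\mathcal N(U)<\infty$, $\inf\rho>0$ and $\inf\theta>0$. If $U_0\in L^1$, then, with $C$ independent of $t$,
\begin{align}
\|\nabla^kU(t)\|_{L^2}&\le C(1+t)^{-\frac34-\frac k2},&&0\le k\le N,\label{dec1}\\
\|\nabla^k\partial_tU(t)\|_{L^2}+\|\nabla^k\Xi(t)\|_{L^2}&\le C(1+t)^{-\frac54-\frac k2},&&0\le k\le N-2.\label{dec2}
\end{align}
If moreover
\begin{equation}\label{nz}
\int_{\R^3}\Big(\rho_0-1,\ \rho_0u_0,\ \tfrac12\rho_0|u_0|^2+\tfrac32\rho_0(\theta_0-1)+\tfrac1{\mathcal C}(I_0-b(1))\Big){\rm d}x\ne0,
\end{equation}
then $\|\nabla^kU(t)\|_{L^2}\ge c\,t^{-\frac34-\frac k2}$ for some $c>0$, all $0\le k\le N$ and all large $t$.
\end{theorem}

\begin{remark}
The rates in \cite{WXY} are $t^{-7/4}$ for $k=3,4$. The rate for $\partial_t(\theta,I)$ in \cite{WXY,JLN} is $t^{-3/4}$.
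\end{remark}

Radiative cooling can take over the role of heat conduction when the emission is superquadratic:
\begin{equation}\label{B}
b'>0\ \text{ on }(0,\infty),\qquad b'(\theta)\sim\theta^{\alpha-1}\ \text{ for }\theta\ge1,\ \text{ with some }\alpha>2 .
\end{equation}
This includes $b=\theta^4$. In the first two parts of the next theorem the data satisfy
\begin{equation}\label{H2}
M^{-1}\le\rho_0,\theta_0\le M,\qquad\|\nabla u_0\|_{L^4}+\|\nabla I_0\|_{L^\infty}\le M,\qquad\|U_0\|_{L^2}\le\ve_0 .
\end{equation}

\begin{theorem}[Small or vanishing conductivity]\label{T3}
For each $M\ge2$ there is $\ve_0>0$, independent of $\kappa$ and $N$, such that the following hold.
\begin{itemize}
\item[\rm(i)] Assume \eqref{B}, \eqref{H2} and $U_0\in H^N$. For every $\kappa\in(0,M]$ there is a unique global solution $U\in C([0,\infty);H^N)$ with $\mathcal N(U)<\infty$ and $\inf\rho>0$. With $C$ depending only on $M$,
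\begin{equation}\label{unif}
\rho\le2M,\qquad\theta\ge\frac1{2M},\qquad\sup_{t\ge0}\|U\|_{L^2}^2+\int_0^\infty\|\nabla(u,I)\|_{L^2}^2\,{\rm d}t\le C\|U_0\|_{L^2}^2 .
\end{equation}
\item[\rm(ii)] Assume \eqref{B} and \eqref{H2}, and no further regularity. For $\kappa=0$ there is a global weak solution satisfying \eqref{unif}, with $u,I,\nabla I$ bounded and $\theta-1,\rho^{-1}-1\in L^\infty_{\rm loc}([0,\infty);L^q)$ for all $2\le q<\infty$. If $U_0\in H^2$, then every sequence of solutions from {\rm(i)} with $\kappa\to0$ has a subsequence converging to such a weak solution, strongly in $L^q_{\rm loc}$ for all $q<\infty$.
\item[\rm(iii)] Without assuming \eqref{B}, let $U_0\in H^N$, $\|U_0\|_{H^2}\le M$ and $\|U_0\|_{L^2}\le\ve_0$. For every $\kappa\in[0,M]$ there is a unique global solution $U\in C([0,\infty);H^N)$ with $\rho,\theta\ge\frac12$ and $\mathcal N(U)\le C(M,N)\|U_0\|_{H^N}^2$.
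\end{itemize}
\end{theorem}

By a weak solution we mean that all four equations in \eqref{sys}, including the temperature equation, hold as equalities in distributions with the data \eqref{data}. Here $\rho(\partial_t+u\cdot\nabla)g$ is read as $\partial_t(\rho g)+\dv(\rho ug)$.

\begin{remark}
We do not know whether the weak solutions in (ii) are unique, or whether they stay smooth for smooth data with large oscillations. For $\kappa=0$ we prove global regularity only in the setting of (iii).
\end{remark}

\begin{remark}
The proof has three main parts. First, we close the entropy estimate with an explicit low-frequency Lyapunov functional in conservative variables. Second, we show that $\nabla u$ is a singular integral of the pressure plus a bounded remainder, uniformly in $\kappa$. The viscous heating is then essentially quadratic in $\theta$, and the emission absorbs it. Third, a local form of the same estimates carries merely bounded data through the initial layer.

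We use several known tools. The effective viscous flux and the material derivative estimates are due to Hoff \cite{Hoff95,Hoff97} and Lions \cite{Lions}. The logarithmic estimate for $\nabla\rho$ follows \cite{BKM,HL}. The damped mode $\Xi$ and the frequency splitting for \eqref{sys} come from \cite{WXY}, and the truncated cross term in Lemma \ref{LHF} is as in \cite{JLN}. Conservative variables and oscillation estimates along the flow are also used in \cite{DK}, in the non-radiative case.
\end{remark}

\subsection{Notations}\label{S13}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and $\|\cdot\|=\|\cdot\|_2$. The notation $A\lesssim A'$ means $A\le CA'$, and $A\sim A'$ means $A\lesssim A'\lesssim A$. The material derivative is $\dot g=\partial_tg+u\cdot\nabla g$. We fix a smooth radial $\chi$ with $0\le\chi\le1$, equal to $1$ on the unit ball and supported in the ball of radius $2$. The Fourier multiplier with symbol $\chi(\xi/R)$ is denoted by $\chi_R$. Finally, $\ve=\|U_0\|$.

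Section 2 rewrites the system and states the a priori estimates. Section 3 proves them and constructs the strong solutions. Section 4 gives the decay rates, and Section 5 treats the limit $\kappa\to0$. Standard inequalities are listed in the Appendix.

\section{Reformulations}

Put $\eta=\frac1{3\mathcal C}$, $\sigma=\mathcal L\sigma_a$, $a=\frac1{3\mathcal L(\sigma_a+\sigma_s)}$, $\gamma=b'(1)$ and $\nu=2\mu+\lambda$. Write $U=(n,u,\vt,j)$ and
\[
v=\rho^{-1},\qquad\Pi=\rho\theta-1+\eta j,\qquad Z=b(\theta)-I,\qquad Q=\mathbb T:\nabla u\ge0 .
\]
Let $\mathbb A\nabla u=\mu\nabla u+(\mu+\lambda)\dv u\,\mathbb I$, $Lu=\dv\mathbb A\nabla u$ and $\Sigma=\mathbb A\nabla u-\Pi\,\mathbb I$. Note that $\mu+\lambda>0$. System \eqref{sys} reads
\begin{equation}\label{mat}
\left\{\begin{aligned}
&\dot\rho+\rho\dv u=0,\qquad \rho\dot u=Lu-\nabla\Pi=\dv\Sigma,\\
&\tfrac32\rho\dot\theta-\kappa\Delta\theta=f:=Q-\rho\theta\dv u-\sigma Z+\eta u\cdot\nabla j,\\
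&3\eta\,\partial_tj-a\Delta j=\sigma Z .
\end{aligned}\right.
\end{equation}
With the singular integral $\cR=\nu^{-1}\nabla^2\Delta^{-1}$, the momentum equation gives
\begin{equation}\label{K}
\nabla u=\cR\Pi+K,\qquad K=\nabla L^{-1}(\rho\dot u).
\end{equation}
The effective viscous flux is $F=\nu\dv u-\Pi=\nu\operatorname{tr}K$. The continuity equation becomes a linear equation along trajectories:
\begin{equation}\label{v}
\nu\dot v+(1-F-\eta j)v=\theta .
\end{equation}

At low frequencies we use the conservative variables $V=(n,m,e,j)$, where $m=\rho u$ and $e=\rho\vt+\frac13\rho|u|^2$. With $Y=\gamma e-j$ and $\cS_0=b(\theta)-b(1)-\gamma e$, they satisfy
\begin{equation}\label{cons}
\left\{\begin{aligned}
&\partial_tn+\dv m=0,\\
&\partial_tm+\nabla(n+e+\eta j)-Lm=-\dv(\rho u\otimes u)+\tfrac13\nabla(\rho|u|^2)-L(nu),\\
&\tfrac32\partial_te+\dv m-\kappa\Delta e+\sigma Y=-\dv(\tfrac32eu+\rho\vt u-\mathbb Tu)+\kappa\Delta(\vt-e)-\sigma\cS_0,\\
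&3\eta\,\partial_tj-a\Delta j-\sigma Y=\sigma\cS_0 .
\end{aligned}\right.
\end{equation}
We collect the nonlinear terms in
\[
\cS=(\rho u\otimes u,\ nu,\ eu,\ \rho\vt u,\ \mathbb Tu,\ e-\vt,\ \cS_0).
\]
The nonzero components of $V-U$ are among those of $\cS$. We also put $\mathsf E=\frac32e+3\eta j$.

\begin{proposition}[Local existence]\label{Ploc}
Let $\kappa\ge0$, $U_0\in H^N$, $\inf\rho_0>0$ and $\inf\theta_0>0$. There is a unique maximal solution with $\rho,\theta>0$, $U\in C([0,T^*);H^N)$ and $(u,\kappa\vt,j)\in L^2_{\rm loc}([0,T^*);H^{N+1})$. If $T^*<\infty$, then $\|U\|_{H^N}+\|(\rho^{-1},\theta^{-1})\|_\infty$ is unbounded on $[0,T^*)$.
\end{proposition}

This is the standard local theory for hyperbolic--parabolic systems: the linearized iteration is bounded in $H^N$ and contracts in $L^2$. See \cite{Kaw,MN}, and \cite{WXY,JLN} for the present model. The energy computations below are justified for these solutions by mollification.

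The main work lies in the next two propositions.

\begin{proposition}[A priori estimates uniform in $\kappa$]\label{Puni}
Assume \eqref{B} and $0<\kappa\le M$, and let $p=\max\{90,4\alpha\}$. If \eqref{H2} holds with $\ve_0=\ve_0(M)$ small, then on $[0,T^*)$
\begin{gather*}
\rho\le2M,\qquad\theta\ge\tfrac1{2M},\qquad|u|+|j|\le1,\qquad|\nabla j|\le2M,\qquad\|v(t)\|_\infty\le C\sup_{s\le t}\|\theta(s)\|_\infty,\\
\|(U,v-1)\|_{L^2\cap L^p}\le1,\qquad\|\nabla u(t)\|_{L^4\cap L^6}\le C(1+t^{-1/6}),\\
\|U(t)\|^2+\int_0^t\|\nabla(u,j)\|^2\le C\ve^2,\qquad\int_0^t\|\nabla\chi_R(U,\Pi)\|^2\le C_R\ve^2\quad(R\ge1).
\end{gather*}
Moreover, $(\vt,v-1)$ is bounded in $L^q$ on bounded time intervals for each $2\le q<\infty$, and $\dot u$ is bounded in $L^2$ on compact subsets of $\{t>0\}$. None of these bounds depends on $\kappa$, $T^*$ or $\|U_0\|_{H^N}$.
\end{proposition}

\begin{proposition}[Initial layer]\label{Play}
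Let $\kappa>0$. There are $\tau\in(0,1)$ and $C,\ve_0>0$, depending only on $M$ and $\kappa$, such that \eqref{H1} implies, for $0<t\le\tau$ with $t<T^*$,
\begin{gather*}
C^{-1}\le\rho,\theta\le C,\qquad|u|+|j|\le C,\qquad\|\nabla u\|_{L^4\cap L^6}+\|\nabla j\|_\infty\le Ct^{-1/2},\\
\|U(t)\|^2+\int_0^t\|\nabla(u,j)\|^2\le C\ve^2 .
\end{gather*}
\end{proposition}

\section{Global existence and uniqueness}

\subsection{Estimates in the high-frequency regimes}

The following inequality needs no smallness. We shall use it for continuation, for uniform bounds and for decay. Set
\[
D_k=\|\nabla^kU\|^2+\|\nabla^{k+1}(u,j,\sqrt\kappa\,\vt)\|^2,\qquad\Gamma_2=\|U\|_\infty^2+\|\nabla(u,j)\|_\infty^2,
\]
and $\Gamma_k=\Gamma_2+\kappa\|\nabla^2\theta\|_3^2$ for $k\ge3$.

\begin{lemma}\label{LHF}
Let $2\le k\le N$. Suppose that $0\le\kappa\le B$, $B^{-1}\le\rho,\theta\le B$ and $\|(u,j)\|_\infty+\|\nabla n\|_6\le B$. There are $c,C,R>0$, depending on $B$ and $k$, and a functional $E_k\sim\|\nabla^kU\|^2$, with equivalence constants independent of $B$, such that
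\begin{equation}\label{HF}
E_k'+cD_k\le C\|\nabla^k\chi_RU\|^2+C\Gamma_kE_k .
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{mat} as
\begin{equation}\label{pert}
\begin{aligned}
&\dot n+\dv u=S^1:=-n\dv u,\\
&\partial_tu+\nabla(n+\vt+\eta j)-vLu=S^2:=-u\cdot\nabla u-(v\theta-1)\nabla n-\eta(v-1)\nabla j,\\
&\tfrac32\dot\vt+\dv u+\sigma\Xi-\kappa v\Delta\vt=S^3:=-\vt\dv u+vQ+\eta vu\cdot\nabla j-\sigma(vZ-\Xi),\\
&3\eta\,\partial_tj-a\Delta j-\sigma\Xi=S^4:=\sigma(Z-\Xi).
\end{aligned}
\end{equation}
The functions $vZ-\Xi$ and $Z-\Xi$ of $U$ vanish to second order at $0$. By Lemma \ref{A1},
\begin{gather*}
\|\nabla^k(S^1,S^3,S^4)\|+\|[\nabla^k,u\cdot\nabla](n,\vt)\|\lesssim\Gamma_2^{1/2}D_k^{1/2}+\Gamma_2\|\nabla^kU\|,\\
\|\nabla^{k-1}S^2\|+\|\nabla^k(nu)\|\lesssim\Gamma_2^{1/2}\|\nabla^kU\| .
\end{gather*}
Apply $\nabla^k$ to \eqref{pert} and test with $\nabla^kU$, integrating by parts once in $S^2$ and in the diffusion terms. Since $vLu=\dv(v\mathbb A\nabla u)-(\mathbb A\nabla u)\nabla v$, the viscous term controls $\mu\int v|\nabla^{k+1}u|^2$ up to
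\[
C\|\nabla^{k+1}u\|\big(\|\nabla v\|_6\|\nabla^ku\|_3+\|\nabla u\|_\infty\|\nabla^kv\|\big).
\]
The conduction term is $\kappa\int\nabla^{k-1}(v\Delta\vt)\cdot\nabla^{k-1}\Delta\vt$. It controls $\kappa\int v|\nabla^{k-1}\Delta\vt|^2$ up to
\[
C\kappa\|\nabla^{k+1}\vt\|\big(\|\nabla v\|_6\|\nabla^k\vt\|_3+\|\nabla^{k-1}v\|_6\|\nabla^2\vt\|_3\big),
\]
where the two products coincide if $k=2$. We use $\|g\|_3^2\lesssim\|g\|\|\nabla g\|$ and Young's inequality. Then $E^0=\|\nabla^k(n,u)\|^2+\frac32\|\nabla^k\vt\|^2+3\eta\|\nabla^kj\|^2$ satisfies
\begin{multline*}
(E^0)'+c\|\nabla^k\vt\|^2+c\|\nabla^{k+1}(u,j,\sqrt\kappa\,\vt)\|^2\\
\le C\|\nabla^k(u,j,\sqrt\kappa\,\vt)\|^2+C(\Gamma_kD_kE^0)^{1/2}+C\Gamma_kE^0 .
\end{multline*}
Next let $E^1=\int\nabla^{k-1}(1-\chi_1)u\cdot\nabla\nabla^{k-1}n$, so that $|E^1|\le E^0$. The first two equations and the same bounds give
\[
(E^1)'+\tfrac12\|\nabla^kn\|^2\le\|\nabla^k\chi_2n\|^2+C\|\nabla^k(u,\vt,j)\|^2+C\|\nabla^{k+1}u\|^2+C\Gamma_2E^0 .
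\]
Take $E_k=E^0+\beta E^1$ with $0<\beta\le\frac12$ small. Finally apply $\|\nabla^kg\|^2\le R^{-2}\|\nabla^{k+1}g\|^2+\|\nabla^k\chi_Rg\|^2$ to $g=(u,j,\sqrt\kappa\,\vt)$, with $R$ large.
\end{proof}

\subsection{Estimates in the low-frequency regimes}

\begin{lemma}\label{LLF}
Let $0\le\kappa\le M$ and $R\ge1$. For $|\xi|\le2R$ there is a quadratic form $\cH(t,\xi)\sim|\widehat V(t,\xi)|^2$ such that
\begin{gather}
\partial_t\cH+c\big(|\xi|^2|\widehat V|^2+|\widehat Y|^2\big)\le C|\widehat\cS|^2,\label{LF}\\
|\partial_t\cH|\le C\big(|\xi|^2|\widehat V|^2+|\widehat Y|^2+|\widehat\cS|^2\big).\label{LF2}
\end{gather}
The constants depend only on $M$ and $R$.
\end{lemma}

\begin{proof}
Let $\pi=e+\eta j$, so that $Y=\gamma\pi-(1+\gamma\eta)j$. By \eqref{cons},
\[
\tfrac32\partial_t\pi+\dv m=\kappa\Delta(\pi-\eta j)+\tfrac a2\Delta j-\tfrac\sigma2(Y+\cS_0)+(\text{derivatives of }\cS).
\]
Define
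\[
\cH_0=\tfrac12|\hat n|^2+\tfrac12|\hat m|^2+\tfrac34|\hat\pi|^2+\tfrac{3\eta}2(\beta_0+\beta_1|\xi|^2)|\hat\jmath|^2,\qquad\beta_0=\frac{1+\gamma\eta}{2\gamma},\quad\beta_1=\frac{a/2+\kappa\eta}{\sigma\gamma}.
\]
In $\partial_t\cH_0$ the acoustic terms cancel. The terms without a factor of $\xi$ add up to $-\frac\sigma{2\gamma}\operatorname{Re}\big((\widehat Y+\widehat\cS_0)\overline{\widehat Y}\big)$. Among the terms quadratic in $(\hat\pi,\hat\jmath)$, the coefficient of $|\xi|^4$ is nonpositive, and that of $|\xi|^2$ is
\[
-\kappa|\hat\pi|^2+2\kappa\eta\operatorname{Re}(\hat\pi\bar{\hat\jmath})-\big(a\beta_0+(\tfrac a2+\kappa\eta)(\tfrac1\gamma+\eta)\big)|\hat\jmath|^2\le-\kappa|\hat e|^2-a\beta_0|\hat\jmath|^2 .
\]
Hence
\[
\partial_t\cH_0+\mu|\xi|^2|\hat m|^2+a\beta_0|\xi|^2|\hat\jmath|^2+\tfrac\sigma{2\gamma}|\widehat Y|^2\le C|\widehat\cS|\big(|\xi||\widehat V|+|\widehat Y|\big).
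\]
The first two equations of \eqref{cons} show that $\cH_1=\operatorname{Re}(i\xi\hat n\cdot\bar{\hat m})$ satisfies
\[
\partial_t\cH_1+\tfrac12|\xi|^2|\hat n|^2\le C|\xi|^2(|\hat m|^2+|\hat\pi|^2)+C|\widehat\cS|^2 .
\]
Since $|\hat\pi|\lesssim|\widehat Y|+|\hat\jmath|$, the form $\cH=\cH_0+\beta\cH_1$ satisfies \eqref{LF} for small $\beta>0$. Taking absolute values in the same identities gives \eqref{LF2}.
\end{proof}

We can now close the entropy estimate. Assume \eqref{B} and let $j$ be small. The radiative temperature $\Theta=b^{-1}(I)$ is then defined, and $\Theta-1=j/\gamma+O(j^2)$. Set
\begin{gather*}
\cE_0=\int\Big(\tfrac12\rho|u|^2+\rho\log\rho-\rho+1\Big),\qquad\cD=\|\nabla(u,j)\|^2+\|\theta-\Theta\|^2,\\
\cE=\cE_0+\int\Big(\tfrac32\rho(\theta-1-\log\theta)+3\eta\int_{b(1)}^I\Big(1-\frac1{b^{-1}(s)}\Big){\rm d}s\Big).
\end{gather*}

\begin{lemma}\label{LE}
Assume \eqref{B} and $0\le\kappa\le M$, and let $p$ be as in Proposition \ref{Puni}. Suppose that on $[0,T]$
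\[
\rho\le2M,\qquad\theta\ge\tfrac1{2M},\qquad\|U\|_{L^2\cap L^p}+\|(u,j)\|_\infty\le\delta .
\]
If $\delta$ is small in terms of $M$, then
\begin{equation}\label{en}
\sup_{[0,T]}\cE+\int_0^T\cD\le C\ve^2,\qquad\int_0^T\|\nabla\chi_R(U,\Pi)\|^2\le C_R\ve^2\quad(R\ge1).
\end{equation}
\end{lemma}

\begin{proof}
The first two equations give
\begin{equation}\label{kin}
\cE_0'+\int Q=\int(\rho\vt+\eta j)\dv u .
\end{equation}
Test the last two equations of \eqref{mat} with $1-1/\theta$ and $1-1/\Theta$, add them to \eqref{kin}, and discard the viscous and conductive dissipation. This yields
\[
\cE'+c\|\nabla j\|^2+\sigma\int Z\Big(\frac1\Theta-\frac1\theta\Big)\le\eta\int j\dv u+C\|\vt\|_3\|u\|_6\|\nabla j\| .
\]
Let $w=\theta-\Theta$. By \eqref{B}, $Z(\Theta^{-1}-\theta^{-1})\gtrsim\theta^{\alpha-2}w^2\gtrsim w^2$. In \eqref{kin} we use $\int Q\ge\mu\|\nabla u\|^2$ and $\rho\vt=\rho w+j/\gamma+O(|j||U|)$. For a small $\beta>0$ and the constant $c_*=\eta+\beta(\eta+1/\gamma)$, we obtain
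\begin{equation}\label{en2}
(\cE+\beta\cE_0)'+c\cD\le c_*\int j\dv u+C\delta\cD .
\end{equation}
Since $u=m-nu$,
\[
\Big|\int j\dv u-\int\chi_Rj\,\dv m\Big|\le C(R^{-1}+\delta)\cD .
\]
We fix $R$ so large that the term with $R^{-1}$ is absorbed in \eqref{en2}.

The nonlinear terms obey
\[
|\cS|\lesssim|u|(|U|+|\nabla u|)+(|w|+|j|)(|U|+|U|^{\alpha-1}).
\]
We estimate the term containing $w$ in $L^1$, and the others in $L^2$ using $\|(u,j)\|_6\lesssim\cD^{1/2}$. This gives $\int_{|\xi|\le2R}|\widehat\cS|^2\le C_R\delta^2\cD$. Thus \eqref{LF} implies
\begin{equation}\label{en3}
\sup_{[0,T]}\int_{|\xi|\le2R}|\widehat V|^2+\int_0^T\!\!\int_{|\xi|\le2R}\big(|\xi|^2|\widehat V|^2+|\widehat Y|^2+|\widehat\cS|^2\big)\le C_R\Big(\ve^2+\delta^2\int_0^T\cD\Big).
\end{equation}

Now $j$ is a linear combination of $Y$ and $\mathsf E$. The time integral of $\int\chi_RY\dv m$ is bounded by \eqref{en3}. Adding the last two equations of \eqref{cons} gives
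\[
i\xi\cdot\hat m=-\partial_t\widehat{\mathsf E}+O(|\xi|^2|\widehat V|+|\xi||\widehat\cS|).
\]
So $\int\chi_R\mathsf E\,\dv m$ equals $-\frac12\ddt\int\mathsf E\,\chi_R\mathsf E$ plus terms whose time integral is bounded by \eqref{en3}. Therefore $|\int_0^t\!\int\chi_Rj\,\dv m|\lesssim\ve^2+\delta^2\int_0^T\cD$ for $t\le T$. Since $\cE(0)\lesssim\ve^2$, integration of \eqref{en2} proves the first estimate. The second follows from \eqref{en3} with arbitrary $R$, because $U$ and $\Pi$ are linear combinations of $V$ and $\cS$.
\end{proof}

For a general $b$, fix $d_0\in(0,\frac12)$ with $b'>0$ on $[1-d_0,1+d_0]$. Fix also a function $\tilde b$ that satisfies \eqref{B} and equals $b$ on this interval.

\begin{proof}[Proof of Theorem \ref{T3}\,{\rm(iii)}]
Assume that $\|U\|\le\delta'$ and $\|\nabla^2U\|\le C_1M$ on $[0,T]$. Here $C_1$ is large in terms of the equivalence constants of $E_2$, and $\delta'$ is small. Then $\|U\|_\infty\lesssim\delta'^{1/4}$, so we may replace $b$ by $\tilde b$, and Lemmas \ref{LHF} and \ref{LE} apply. In particular $\|U\|\le C\ve$.

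Since $\|\nabla g\|_\infty\lesssim\|g\|^{1/6}\|\nabla^3g\|^{5/6}$ and $E_2\lesssim\min\{D_2,D_2^{1/6}\}$, we have $\Gamma_2E_2\lesssim\delta'^{1/3}D_2$. Hence \eqref{HF} and \eqref{en} give
\[
E_2(t)+c\int_0^tD_2\le E_2(0)+C\ve^2 .
\]
For small $\ve$ this improves both assumptions, so they hold on $[0,T^*)$. Next, $\Gamma_k\lesssim D_2+\|\nabla\chi_1U\|^2$ has a bounded time integral. Gronwall's inequality in \eqref{HF} therefore gives $E_k+\int D_k\le C\|U_0\|_{H^k}^2$ for $k\le N$, and $T^*=\infty$. Finally $|\Xi|\lesssim|\theta-\Theta|+j^2$, so $\|\Xi\|^2\lesssim\cD$. This proves the bound on $\mathcal N(U)$.
\end{proof}

\subsection{Local smoothing estimates}

For $0<r\le1$ and $x_0\in\R^3$, let $\phi(x)=c\,r^{-3}\exp\big(-(1+|x-x_0|^2/r^2)^{1/2}\big)$, normalized by $\int\phi=1$. Then $r|\nabla\phi|+r^2|\nabla^2\phi|\lesssim\phi$. We use the local norms
\[
[g]_q=\Big(\int\phi|g|^q\Big)^{1/q},\qquad\langle g\rangle_q=r^{-3/q}\|g\|_{L^q(B_r(x_0))},
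\]
which are functions of $x_0$. For finite $q$ we have $\langle g\rangle_q\lesssim[g]_q$, and the suprema of the two over $x_0$ are comparable. Young's convolution inequality and a covering argument give
\begin{equation}\label{loc}
\|[g]_q\|_s\lesssim r^{\frac3s-\frac3l}\|g\|_l\quad(q\le l\le s),\qquad\|g\|_s\lesssim r^{\frac3s-\frac3l}\|\langle g\rangle_s\|_l\quad(l\le s).
\end{equation}

Suppose that $\rho$ and $\kappa$ are bounded above and that $r|u|\le1$. Applying $\partial_t+\dv(u\,\cdot)$ to the momentum equation gives
\[
\rho\ddot u_i=\partial_k(\dot\Sigma_{ik}+\Sigma_{ik}\dv u-\Sigma_{il}\partial_lu_k).
\]
That is, $\rho\ddot u=L\dot u+\dv G$ with $|G|\lesssim|\nabla u|^2+|\Pi||\nabla u|+|\dot\Pi|$. We test this equation with $\phi\dot u$, and the temperature equation with $\phi\dot\theta$, to get
\begin{align}
\ddt[\sqrt\rho\,\dot u]_2^2+\mu[\nabla\dot u]_2^2&\le Cr^{-2}[\dot u]_2^2+C[G]_2^2,\label{D1}\\
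\kappa\ddt[\nabla\theta]_2^2+[\sqrt\rho\,\dot\theta]_2^2&\le C[\sqrt v f]_2^2+C\kappa\int\phi\,(r^{-2}v+|\nabla u|)|\nabla\theta|^2 .\label{D2}
\end{align}
Both inequalities also hold with $\phi=1$ and without the terms containing $r^{-2}$.

The next lemma requires no pointwise lower bound for $\rho$ and no lower bound for $\kappa$.

\begin{lemma}\label{LS}
Let $0<\kappa\le M$, $J=[t_0-r^2,t_0]$, $J'=[t_0-r^2/2,t_0]$ and $\Lambda\ge1$. Suppose that on $J$, for all $x_0$,
\[
\rho\le2M,\qquad r|u|\le1,\qquad[v]_6\le\Lambda,\qquad r^2[\nabla u]_6\le1 .
\]
Put $g=|\nabla u|^2+|U|^2+|Z|+|u||\nabla j|$ and
\[
z(x_0)=\Lambda\Big(r^{-2}\int_J\big([\nabla u]_2^2+[U]_3^2+r^4[g]_3^2\big){\rm d}t\Big)^{1/2}.
\]
Then, with constants depending only on $M$,
\begin{gather}
\int_{J'}[\dot u]_2^2\lesssim z^2,\qquad\langle K\rangle_6\lesssim z+[\cR\Pi]_2\quad\text{on }J',\label{S1}\\
\Big(r^{-2}\int_{J'}\|K\|_\infty^4\Big)^{1/4}\lesssim r^{-3/4}\Big(\|z\|_4+\sup_J\|\Pi\|_4\Big).\label{S2}
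\end{gather}
\end{lemma}

\begin{proof}
Let $\zeta(t)=(t-t_0+r^2)/r^2$.

\emph{Step 1: the pressure.} Integration by parts gives
\[
\int\phi|\nabla\theta|^{12/5}\lesssim\int\phi|\vt||\nabla\theta|^{2/5}(|\nabla^2\theta|+r^{-1}|\nabla\theta|),\qquad[\nabla^2\theta]_2\lesssim[\Delta\theta]_2+r^{-1}[\nabla\theta]_2 .
\]
By H\"older's inequality with exponents $3,6,2$ and the temperature equation,
\[
\kappa[\nabla\theta]_{12/5}^2\lesssim[\vt]_3\big([\sqrt\rho\,\dot\theta]_2+[\sqrt vf]_2+r^{-2}[\vt]_3\big).
\]
Multiply \eqref{D2} by $\zeta^4$. Its last term and the term produced by $\zeta'$ are at most $C\zeta^3\Lambda r^{-2}\kappa[\nabla\theta]_{12/5}^2$. Also $\sqrt v|f|\lesssim|\nabla u|+\sqrt v\,g$. Young's inequality therefore yields
\[
r^2\int_J\zeta^4[\sqrt\rho\,\dot\theta]_2^2\lesssim r^2\int_J\big([\nabla u]_2^2+\Lambda[g]_3^2+\Lambda^2r^{-4}[\vt]_3^2\big)\lesssim z^2 .
\]
The same argument, with constant density and zero velocity, gives $r^2\int_J\zeta^4[\partial_tj]_2^2\lesssim z^2$. Since $\dot\Pi=\rho\dot\theta-\rho\theta\dv u+\eta(\partial_tj+u\cdot\nabla j)$ and $|\Pi|\lesssim|U|$, we conclude that
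\begin{equation}\label{G}
r^2\int_J\zeta^4[G]_2^2\lesssim z^2 .
\end{equation}

\emph{Step 2: the acceleration.} Let $A=[\dot u]_2+r[\nabla\dot u]_2$. Testing $\rho\dot u=\dv\Sigma$ with $\phi\dot u$ gives $[\sqrt\rho\,\dot u]_2^2\lesssim r^{-1}[\Sigma]_2A$. Sobolev's inequality on balls of radius $r$ gives $[\sqrt v\,\dot u]_2^2\lesssim\Lambda A^2$. Hence
\[
[\dot u]_2^2\le[\sqrt\rho\,\dot u]_2[\sqrt v\,\dot u]_2\lesssim(\Lambda r^{-1}[\Sigma]_2)^{1/2}A^{3/2}.
\]
By \eqref{D1} and Young's inequality,
\begin{align*}
\ddt\big(r^2\zeta^4[\sqrt\rho\,\dot u]_2^2\big)+c\zeta^4A^2&\le C\zeta^3[\dot u]_2^2+Cr^2\zeta^4[G]_2^2\\
&\le\tfrac c2\zeta^4A^2+C\Lambda^2r^{-2}[\Sigma]_2^2+Cr^2\zeta^4[G]_2^2 .
\end{align*}
In addition, $\ddt[\nabla u]_2^2\lesssim r^{-2}[\nabla u]_2^2+A^2+r^2[g]_2^2$. We multiply this by $\zeta^4$, integrate both inequalities and use \eqref{G}. The result is
\begin{equation}\label{acc}
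\sup_{J'}\big([\nabla u]_2^2+r^2[\sqrt\rho\,\dot u]_2^2\big)+\int_{J'}A^2\lesssim z^2 .
\end{equation}

\emph{Step 3: elliptic regularity.} In \eqref{K}, let $K_1$ be the contribution of $g_1=\rho\dot u\,1_{B_{2r}(x_0)}$. Then $\|K_1\|_6\lesssim\|g_1\|$ and $\|K_1\|_\infty^2\lesssim\|g_1\|\|g_1\|_6$. The remainder $K-K_1$ solves the homogeneous Lam\'e system in $B_{2r}(x_0)$, so its maximum on $B_r(x_0)$ is bounded by its $L^2$ mean on $B_{2r}(x_0)$. Thus
\[
\langle K\rangle_6\lesssim[K]_2+r[\sqrt\rho\,\dot u]_2,\qquad\langle K\rangle_\infty^4\lesssim[K]_2^4+r^4[\sqrt\rho\,\dot u]_2^2A^2 .
\]
Since $[K]_2\le[\nabla u]_2+[\cR\Pi]_2$, estimate \eqref{acc} gives \eqref{S1}. For \eqref{S2}, use $\|K\|_\infty^4\lesssim r^{-3}\int\langle K\rangle_\infty^4\,{\rm d}x_0$ and integrate over $J'$.
\end{proof}

\subsection{Estimates of the nonlinear problem}

\begin{proof}[Proof of Proposition \ref{Puni}]
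Let $c_0=\frac\sigma2(b(1)-b(\frac12))$ and $\delta_0=\min\{1,\nu c_0/8\}$. We choose small constants $\delta$, $r_0$, $\ve_0$ in this order, and set $r(t)=\min\{\sqrt{t/2},r_0\}$. Assume that on $[0,T]$
\begin{equation}\label{boot}
\begin{gathered}
\rho\le(1+\delta_0)M,\qquad\theta\ge\tfrac1{2M},\qquad r(t)^{1/3}\|\nabla u\|_{L^4\cap L^6}\le1,\\
\|(u,j)\|_\infty+\|(U,v-1)\|_{L^2\cap L^p}\le\delta .
\end{gathered}
\end{equation}
These inequalities are strict at $t=0$, since interpolation gives $\|u_0\|_\infty\lesssim\ve^{1/7}$ and $\|j(0)\|_\infty\lesssim\ve^{2/5}$. We show that they remain strict on $[0,T]$.

\emph{Step 1: consequences of the entropy estimate.} We have $3\eta\,\partial_tj-a\Delta j+\sigma j=\sigma(b(\theta)-b(1))$, and the right side is $O(\delta)$ in $L^4$. The heat kernel bounds give $\|\nabla j\|_\infty\le M+C\delta\le2M$. Let $\Omega(t)=\{\rho<\frac12\}\cup\{\theta>2\}$. By Lemma \ref{LE},
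\begin{equation}\label{Om}
|\Omega|+\|(n,u,j)\|^2+\int_{\Omega^c}\vt^2\lesssim\ve^2 .
\end{equation}
With \eqref{boot} this gives $\|U\|_4\lesssim\ve^{1/4}$ and $\|j\|_\infty\lesssim\ve^{2/5}$.

\emph{Step 2: the velocity.} Let $0<t_0\le T$ and $r=r(t_0)$. On $J$ we have $r(t)\ge r/\sqrt2$. By \eqref{loc} and $p\ge90$, Lemma \ref{LS} applies with $\Lambda=Cr^{-1/30}$. Also $\|[g]_3\|_4\lesssim r^{-1/4}\|\nabla u\|_6^2+1\lesssim r^{-1}$. Hence
\begin{equation}\label{z}
\|z\|_4+\sup_J\|\Pi\|_4\lesssim r^{-1/30}(\omega+\ve^{1/4}+r),\qquad\omega:=\Big\|\Big(r^{-2}\int_J[\nabla u]_2^2\Big)^{1/2}\Big\|_4 .
\end{equation}

If $t_0\ge2r_0^2$, then $r=r_0$, and \eqref{en} gives $\omega\lesssim r_0^{-7/4}\ve$. For small $\ve_0$, the left side of \eqref{z} is thus $O(r_0^{29/30})$. Moreover $\|u(t_0)\|_\infty\lesssim\|u\|^{1/4}\|\nabla u\|_6^{3/4}\lesssim(\ve/r_0)^{1/4}$.

If $t_0<2r_0^2$, then $t_0=2r^2$. The difference $w=u-u_0$ solves
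\[
\rho\dot w=Lw+\dv(\mathbb A\nabla u_0-\Pi\,\mathbb I)-\rho u\cdot\nabla u_0,
\]
so that
\[
\ddt[\sqrt\rho\,w]_2^2+\mu[\nabla w]_2^2\le C\big(r^{-2}[w]_2^2+[\nabla u_0]_2^2+[\Pi]_2^2\big).
\]
Since $|u|\le1$, at time $t$ each ball of radius $2t$ contains all particles that started in the concentric ball of radius $t$. Its mean density is therefore at least $1/(8M)$. Poincar\'e's inequality on these balls gives $[w]_2^2\lesssim[\sqrt\rho\,w]_2^2+t^2[\nabla w]_2^2$ for $t\le t_0$. As $t^2r^{-2}\le4r_0^2$ is small, Gronwall's inequality yields
\[
\sup_{[0,t_0]}[\sqrt\rho\,w]_2^2+\int_0^{t_0}[\nabla w]_2^2\lesssim\int_0^{t_0}\big([\nabla u_0]_2^2+[\Pi]_2^2\big).
\]
Consequently $\omega\lesssim1$ and $[\sqrt\rho\,w]_2\lesssim r^{1/4}$. By Morrey's inequality,
\[
|w(x_0,t_0)|\lesssim[\sqrt\rho\,w]_2+r[\nabla u]_6+r[\nabla u_0]_4\lesssim r^{1/6}.
\]

In both cases $\|u(t_0)\|_\infty\le\delta/4$. Also, by \eqref{K}, \eqref{S1} and \eqref{loc},
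\[
\|\nabla u(t_0)\|_{L^4\cap L^6}\le Cr^{-\frac14-\frac1{30}}\le\tfrac12r^{-1/3}.
\]
Let $h(t)=\|K(t)\|_\infty$. By \eqref{S2}, $\int_{J'}h^2\lesssim r^{13/30}$ if $t_0<2r_0^2$, and $\int_{J'}h^2\lesssim|J'|\,r_0^{13/30}$ otherwise. The intervals of the first kind contribute a geometric series. For small $r_0$ we conclude that
\begin{equation}\label{h}
\int_s^th^2\le\delta^2(1+t-s),\qquad\int_s^th\le\delta(1+t-s)\qquad(0\le s\le t\le T).
\end{equation}

\emph{Step 3: pointwise bounds.} Where $\theta\le1/M$ we have $\rho\theta\le1+\delta_0\le2$, and
\[
-\sigma Z+\eta u\cdot\nabla j\ge c_0,\qquad\dv u\le Ch+(\delta_0+\eta\delta)/\nu .
\]
Hence $f\ge\rho\theta(c_0/4-Ch)$ on that set. By the comparison principle and \eqref{h},
\[
\theta(t)\ge M^{-1}\exp\Big(\tfrac23\inf_{s\le t}\int_s^t\big(\tfrac{c_0}4-Ch\big)\Big)\ge M^{-1}e^{-C\delta}.
\]
Along a trajectory, $\int_s^t(1-F-\eta j)=t-s+O(\delta(1+t-s))$. Solving \eqref{v}, we get
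\[
(1-C\delta)M^{-1}\le v(t)\le C\sup_{s\le t}\|\theta(s)\|_\infty .
\]
This improves the first two bounds in \eqref{boot}.

\emph{Step 4: high temperature and low density.} Let $X=(\theta-2)_+$ and $W=(v-8)_+$. Both vanish outside $\Omega$. Fix $q\ge3$ and set $\Phi=\int\rho(X^q+W^q)$, so that $\Phi(0)\lesssim\ve^2$. Since $1=\rho v$, Young's inequality gives
\begin{equation}\label{XW}
\int(X^{q-1}+W^{q-1})\lesssim\Phi+|\Omega| .
\end{equation}
Where $\theta>2$, assumption \eqref{B} gives $f\le C(1+|\nabla u|^2)-c\theta^\alpha$. Test the temperature equation with $X^{q-1}$, discard the conduction term and use \eqref{K}:
\[
\ddt\int\rho X^q+c\int X^{q-1+\alpha}\le C\int X^{q-1}\big(1+h^2+|\cR\Pi|^2\big).
\]
By the Calder\'on--Zygmund inequality and \eqref{Om},
\[
\int X^{q-1}|\cR\Pi|^2\lesssim\int X^{q+1}+\int|\Pi|^{q+1}\lesssim\int X^{q+1}+\ve^2 .
\]
Where $v>8$, equation \eqref{v} gives $\nu\dot v\le X-\frac14v+Ch^2v$. Thus
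\[
\ddt\int\rho W^q+c\int\rho W^q\le C\int X^q+Ch^2(\Phi+\ve^2).
\]
Because $\alpha>2$, the integrals of $X^{q-1}$, $X^q$ and $X^{q+1}$ are bounded by an arbitrarily small multiple of $\int X^{q-1+\alpha}$ plus $C|\Omega|$. Using \eqref{XW} for the term $h^2\int X^{q-1}$, we arrive at
\[
\Phi'+c_q\Phi\le C_qh^2(\Phi+\ve^2)+C_q\ve^2 .
\]
By \eqref{h}, $\Phi$ is bounded on bounded time intervals for every $q$. For $q=p+1$ and $\delta$ small we get $\Phi\lesssim\ve^2$ uniformly in time. Then \eqref{XW} and \eqref{Om} give $\|(U,v-1)\|_s^s\lesssim\ve^2$ for $2\le s\le p$.

All bounds in \eqref{boot} are now strict, so they hold on $[0,T^*)$. The local bound on $\dot u$ follows from \eqref{S1} and \eqref{z}. The other assertions were obtained along the way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Play}]
We may assume $\kappa\le M$. Let $r=r(t)=\sqrt{t/2}$, and suppose that on $[0,T]$, $T\le\tau$,
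\begin{equation}\label{boot2}
\begin{gathered}
\tfrac1{2M}\le\rho\le2M,\qquad\tfrac1{2M}\le\theta\le B,\qquad|u|+|j|\le B,\qquad\|U\|\le1,\\
r\big(\|\nabla u\|_6+\|[\nabla u]_6\|_\infty\big)\le B .
\end{gathered}
\end{equation}
The last quantity is continuous and tends to $0$ as $t\to0$. Below, $C$ is independent of $B$, while $C_B$ may depend on it. We choose $B$ large, then $\tau$ small, then $\ve_0$ small.

The heat equation for $j$ gives $|j|\le M+C_B\tau\le C$ and $|\nabla j|\le C/r$. Test the four equations in \eqref{mat} with $\rho n$, $\beta u$, $\vt$ and $\beta j$, where $\beta$ is large in terms of $B$. This gives $E'+\|\nabla(u,j)\|^2\le C_BE$ for a functional $E\sim\|U\|^2$. Hence $\|U\|^2+\int_0^t\|\nabla(u,j)\|^2\le C_B\ve^2$.

Fix $t_0\in(0,T]$ and $r=r(t_0)$. On $[0,t_0]$,
\begin{align*}
\ddt[\sqrt\rho\,u]_2^2+\mu[\nabla u]_2^2&\le Cr^{-2}[u]_2^2+C[\Pi]_2^2,\\
\ddt[\rho\theta]_1&\le Cr^{-2}[\theta]_1+C[\nabla u]_2^2+C_Bt^{-1/2}.
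\end{align*}
Since $t_0=2r^2$, Gronwall's inequality shows that, for $4\le s\le\infty$,
\[
\Big\|\Big(\sup_{[0,t_0]}[u]_2^2+\int_0^{t_0}[\nabla u]_2^2\Big)^{1/2}\Big\|_s\le C\|u_0\|_s+C_Br\le C,\qquad\sup_{[0,t_0]}[\theta]_1\le C .
\]
Lemma \ref{LS} applies with $\Lambda=2M$. By \eqref{boot2}, $\|[U]_3\|_s+r^2\|[g]_3\|_s\le C_B$ on $J$. Thus $\|z\|_s\le C/r+C_B\le C/r$. Since $[\cR\Pi]_6\le C_Br^{-1/2}$, estimate \eqref{S1} gives, at time $t_0$,
\[
\|\nabla u\|_{L^4\cap L^6}+\|[\nabla u]_6\|_\infty\le C/r,\qquad|u(x_0)|\lesssim[u]_2+r[\nabla u]_6\le C .
\]

By \eqref{S2}, $\int_{J'}\|K\|_\infty\le Cr^{1/4}$. Summation gives $\int_0^T\|\dv u\|_\infty\le C\tau^{1/8}+C_B\tau$, which improves the bounds on $\rho$. We also have $f\ge-C_B(\|\dv u\|_\infty+t^{-1/2})$, so the minimum principle gives $\theta\ge M^{-1}-C_B\tau^{1/8}$. Finally, on $J$ we now know that $r^2[f]_3\le C$ and $[\theta]_2^2\le B[\theta]_1\le CB$. Lemma \ref{A3} yields $\theta(x_0,t_0)\le C\sqrt B+C$. For large $B$ all bounds in \eqref{boot2} are improved, and the proposition follows.
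\end{proof}

\subsection{Propagation of regularity}

In the two lemmas of this subsection the constants may depend on $\kappa$ and on the solution. Neither lemma imposes further smallness on $\ve$. We call a function of time \emph{bounded in the mean} if its integrals over unit intervals are bounded. It \emph{tends to zero in the mean} if these integrals tend to $0$ as $t\to\infty$.

\begin{lemma}\label{LC}
Let $\kappa>0$ and $t_1<T^*$. Suppose that the following hold on $[t_1,T^*)$:
\begin{itemize}
\item $\rho$, $\theta^{-1}$, $u$, $j$, $\nabla j$ are bounded, and $Z$ is bounded below;
\item $\|(U,v-1)\|_{L^2\cap L^6}$ and $\|Z\|_{L^2\cap L^3}$ are bounded;
\item $\|\nabla u\|^2+\|\nabla u\|_{L^4\cap L^6}^4$ is bounded in the mean.
\end{itemize}
Then $T^*=\infty$, and $\psi^2$ is bounded in the mean, where $\psi=\|(K,\vt,j)\|_{W^{1,6}}$.
\end{lemma}

\begin{proof}
The quantity $\|\sqrt vf\|^2\lesssim\|f\|^2+\|v-1\|_3\|f\|_3^2$ is bounded in the mean. We use \eqref{D2} with $\phi=1$, together with
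\[
\int|\nabla u||\nabla\theta|^2\lesssim\|\nabla u\|_6\|\vt\|_3\|\Delta\theta\|,\qquad\|\nabla\theta\|^2\lesssim\|\Delta\theta\|\lesssim\|\sqrt\rho\,\dot\theta\|+\|f\| .
\]
It follows that $\|\nabla\theta\|$ is bounded and that $\|\sqrt\rho\,\dot\theta\|^2+\|\Delta\theta\|^2$ is bounded in the mean. The same holds for $\|\partial_tj\|^2+\|\Delta j\|^2$, and hence for $\|G\|^2$. Now \eqref{D1} with $\phi=1$ and $\|\sqrt\rho\,\dot u\|^2\le\|\Sigma\|\|\nabla\dot u\|$ show that $\|\nabla\dot u\|^2$ is bounded in the mean. Since $\|\nabla K\|_6\lesssim\|\nabla\dot u\|$, so is $\psi^2$.

Suppose that $T^*<\infty$. Then $v$ is bounded, by \eqref{v}. Differentiating \eqref{v}, we find that $y=\|\nabla v\|_6$ satisfies
\begin{equation}\label{y}
y'+\nu^{-1}y\le C\big(\|\nabla u\|_\infty+\|(K,j)\|_\infty\big)y+C\psi .
\end{equation}
The moduli of continuity obey $\omega_\Pi(d)\lesssim(1+\psi)(\omega_v(d)+d^{1/2})$ and $\omega_v(d)\lesssim\min\{1,yd^{1/2}\}$. Lemma \ref{A2} gives $\|\nabla u\|_\infty\lesssim(1+\psi)\log({\rm e}+y)$. By \eqref{y}, $y$ is bounded, and so $\nabla u\in L^2(t_1,T^*;L^\infty)$. The maximum principle then bounds $\theta$. Lemma \ref{LHF}, used first with $k=2$ and then with $3\le k\le N$, bounds $\|U\|_{H^N}$. This contradicts Proposition \ref{Ploc}.
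\end{proof}

\begin{lemma}\label{LU}
In the setting of Proposition \ref{Puni}, $T^*=\infty$ and $\|\nabla^2U(t)\|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{LC} applies, so $T^*=\infty$. For every $R\ge1$,
\[
\|(K,\vt,j)\|_{C^{1/4}}\le CR^{-1/4}\psi+C_R\|\nabla\chi_R(U,\Pi)\|,
\]
and the last term belongs to $L^2(0,\infty)$. So the square of the left side tends to zero in the mean. Writing \eqref{v} as
\begin{equation}\label{v2}
\nu\dot v+(v-1)=\vt+(F+\eta j)v,
\end{equation}
we see that $v$ is bounded and $\|v-1\|_\infty\to0$. As $\|\Pi\|$ is bounded, the square of
\[
\psi_0=\|(K,\vt,j)\|_{C^{1/4}}+\|\Pi\|_{L^6\cap L^\infty}
\]
also tends to zero in the mean. Given a small $\delta>0$, choose $t_1$ such that $\int_s^t\psi_0\le\delta(1+t-s)$ for $t_1\le s\le t$. The constants in the next three displays do not depend on $\delta$ or $t_1$.

Take two trajectories at distance $d(t)$. Let $\ell=1+\log_+(1/d)$, and let $o(t)$ be the absolute difference of the values of $v$ on them. By Lemma \ref{A2} and \eqref{v2},
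\[
|\ell'|\le C\psi_0\ell,\qquad\nu o'+o\le C\psi_0\big(o+\min\{1,d^{1/4}\}\big)\le C\psi_0(o+\ell^{-2}).
\]
Thus $\ell(s)^{-2}\le\ell(t)^{-2}e^{C\delta(1+t-s)}$. For small $\delta$, the damping in the inequality for $o$ dominates this growth. With $A(t)=e^{-(t-t_1)/(2\nu)}$ we obtain
\[
\omega_v(d)\lesssim A(t)+\delta(1+\log(1/d))^{-2}\qquad(0<d\le1).
\]
We also have $\omega_v(d)\lesssim yd^{1/2}$ and $\omega_\Pi(d)\lesssim(1+\psi_0)\omega_v(d)+\psi_0d^{1/4}$. Since $\int_0^1\min\{A,ys^{1/2}\}\,{\rm d}s/s\lesssim A^{1/2}\log({\rm e}+y)$, Lemma \ref{A2} gives
\[
\|\nabla u\|_\infty\lesssim\delta+\psi_0+(1+\psi_0)A^{1/2}\log({\rm e}+y).
\]
On an interval where $y\ge y_*\ge3$, inequality \eqref{y} now becomes
\[
(\log y)'\le-\nu^{-1}+C(\delta+\psi_0+\psi/y_*)+C(1+\psi_0)A^{1/2}\log y .
\]
Take $\delta$ small and $y_*$ large. The integral of the first two terms over any interval is then bounded above, and $(1+\psi_0)A^{1/2}\in L^1(t_1,\infty)$. Gronwall's inequality shows that $\sup_ty<\infty$.

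It follows that $\|\nabla^2u\|_6\lesssim1+\psi$. Hence $\|\nabla u\|_\infty^2\lesssim\|\nabla u\|^{1/2}(1+\psi)^{3/2}$ tends to zero in the mean. Each unit interval contains a time at which $\|\theta\|_\infty\le C$, so the maximum principle bounds $\theta$ for all times. Then $\nabla j$ is bounded in $C^{1/2}$ for $t\ge1$. Since $\nabla(u,j)\in L^2(0,\infty;L^2)$, interpolation shows that $\|\nabla j\|_\infty^2$ and $\|u\|_\infty^2$ tend to zero in the mean. Thus $\Gamma_2$ tends to zero in the mean. Finally \eqref{HF} gives $E_2'+(c-C\Gamma_2)E_2\le C\|\nabla^2\chi_RU\|^2\in L^1(0,\infty)$, and $E_2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\,{\rm(i)}]
Proposition \ref{Puni} and Lemma \ref{LU} give a global solution satisfying \eqref{unif}. At a sufficiently late time, $\|U\|_{H^2}\le M$ and $\|U\|\le C\ve$, with $C$ independent of $\kappa$. Part (iii), applied from that time, gives $\mathcal N(U)<\infty$ and $\inf\rho>0$.
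\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $T^*\le\tau$, Proposition \ref{Play} verifies the hypotheses of Lemma \ref{LC} with $t_1=T^*/2$, a contradiction. So $T^*>\tau$.

We apply Lemma \ref{A3} with $r=\sqrt\tau/2$. For $t_0\in[\tau/2,\tau]$, the source $f$ is bounded in $L^3$ and is $O(\ve)$ in $L^1$ on each of the cylinders involved. By interpolation,
\begin{equation}\label{small}
\|\vt(t_0)\|_\infty\le C\ve^{1/16}\le d_0/2 .
\end{equation}
Let $[\tau/2,T)$ be the maximal interval of existence on which $\|\vt\|_\infty<d_0$. Then $T>\tau$, and on this interval $U$ solves the system with $\tilde b$ in place of $b$. By Proposition \ref{Play}, $U(\tau/2)$ satisfies \eqref{H2} with a constant $M'\ge\kappa$ depending only on $M$ and $\kappa$, provided that $\ve_0$ is small. So Proposition \ref{Puni} applies on $[\tau/2,T)$. It bounds $\rho$ and $v$ there, and it gives the same two bounds for $f$ on cylinders in $\{3\tau/4\le t<T\}$.

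Hence \eqref{small} holds for all $t_0\in[\tau,T)$, after decreasing $\ve_0$, and $T=T^*$. Theorem \ref{T3}\,(i), applied to $\tilde b$ from the time $\tau/2$, gives $T^*=\infty$ and $\mathcal N(U)<\infty$. The remaining bounds are contained in Propositions \ref{Puni} and \ref{Play} and in \eqref{small}.
\end{proof}

\section{Decay rates}

We prove Theorem \ref{T2}. Constants may depend on the solution.

\subsection{Upper bounds}

Since $\mathcal N(U)<\infty$, we have $\Gamma_k\in L^1(0,\infty)$. Thus \eqref{HF} gives, for a fixed $R$ and $2\le k\le N$,
\begin{equation}\label{dH}
\|\nabla^kU(t)\|^2\lesssim e^{-ct}+\int_0^te^{-c(t-s)}\|\nabla^k\chi_RU(s)\|^2\,{\rm d}s .
\end{equation}
In particular $\|\nabla^2U(t)\|\to0$. Hence
\[
\epsilon(t):=\|U(t)\|_\infty^2+\int_{t/2}^\infty\|U\|_\infty^2\longrightarrow0 .
\]
Each component of $\cS$ is either $\mathbb Tu$ or a smooth function of $U$ vanishing to second order. Therefore $|\widehat\cS|\lesssim\|U\|_{H^1}^2$, and Lemma \ref{A1} gives
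\[
\||\xi|^k\widehat\cS\|_{L^2(|\xi|\le2R)}\lesssim\|U\|_\infty\|\nabla^kU\|\qquad(k\ge1).
\]
For $\mathbb Tu$ we have used $|\xi|^k\lesssim|\xi|^{k-1}$. By \eqref{LF},
\begin{equation}\label{duh}
|\widehat V(t)|^2\lesssim e^{-c|\xi|^2t}|\widehat V(0)|^2+\int_0^te^{-c|\xi|^2(t-s)}|\widehat\cS(s)|^2\,{\rm d}s .
\end{equation}
We split the integral at $t/2$, and use $V(0)\in L^1$ and $|\widehat U-\widehat V|\le|\widehat\cS|$. This gives
\begin{equation}\label{dL}
\|\nabla^k\chi_RU(t)\|^2\lesssim(1+t)^{-\frac32-k}\Big(1+\int_0^t\|U\|_{H^1}^4\Big)+\epsilon(t)\sup_{[t/2,t]}\|\nabla^kU\|^2 .
\end{equation}
For $k=0$ the same holds with $\|U\|_{H^1}$ as the last norm.

Let $\mathcal M(t)=\sup_{s\le t}(1+s)^{3/2}\|U(s)\|_{H^2}^2$. As $\|U\|_{H^1}$ is bounded,
\[
\int_0^t\|U\|_{H^1}^4\lesssim\mathcal M(t)^{3/4}\int_0^\infty(1+s)^{-9/8}\,{\rm d}s .
\]
From \eqref{dH} with $k=2$ and \eqref{dL} with $k=0$ we obtain
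\[
(1+t)^{3/2}\|U(t)\|_{H^2}^2\le C+C\mathcal M(t)^{3/4}+o(1)\mathcal M(t)\qquad(t\to\infty).
\]
Hence $\mathcal M$ is bounded. For $2\le k\le N$ let $\mathcal M_k(t)=\sup_{s\le t}(1+s)^{3/2+k}\|\nabla^kU(s)\|^2$. The same two inequalities now give $(1+t)^{3/2+k}\|\nabla^kU(t)\|^2\le C+o(1)\mathcal M_k(t)$, so $\mathcal M_k$ is bounded. The case $k=1$ follows by interpolation. This proves \eqref{dec1}.

Let $c_1=\sigma(\frac{2\gamma}3+\frac1{3\eta})$. By \eqref{pert} and Lemma \ref{A1}, for $0\le k\le N-2$,
\[
\|\nabla^k(\partial_t\Xi+c_1\Xi)\|\lesssim\|\nabla^{k+1}U\|_{H^1}+\|U\|_\infty\|\nabla^kU\|\lesssim(1+t)^{-\frac54-\frac k2}.
\]
This gives the rate for $\Xi$. By \eqref{pert} again, $\|\nabla^k\partial_tU\|$ is bounded by the same right side plus $C\|\nabla^k\Xi\|$. This proves \eqref{dec2}.

\subsection{Lower bounds}

Let $|\xi|\le1$. We now know that $|\widehat\cS|\lesssim(1+t)^{-3/2}$, so $\widehat V$ is bounded by \eqref{duh}. From \eqref{cons},
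\[
|\partial_t(\hat n,\hat m,\widehat{\mathsf E})|\lesssim|\xi|,\qquad|\partial_t\widehat Y+c_1\widehat Y|\lesssim|\xi|+(1+t)^{-3/2}.
\]
By the first bound and \eqref{nz}, there is $c_2>0$ such that $\liminf_{\xi\to0}\cH(T,\xi)\ge3c_2$ for every $T$. The second bound gives $|\widehat Y|\lesssim|\xi|+(1+t)^{-3/2}$. Hence $|\partial_t\cH|\lesssim|\xi|^2+(1+t)^{-3}$ by \eqref{LF2}.

Fix $T$ large, and then $c_3>0$ small. For all large $t$ and $|\xi|^2\le c_3/t$ we get $\cH(t,\xi)\ge c_2$. Thus $|\widehat U|\ge|\widehat V|-|\widehat\cS|\ge c>0$ on this ball. Plancherel's theorem gives $\|\nabla^kU(t)\|^2\gtrsim t^{-3/2-k}$. The proof of Theorem \ref{T2} is complete.\qed

\section{The case of $\kappa=0$}

We prove Theorem \ref{T3}\,(ii). Mollification preserves \eqref{H2}. Let $(\rho_i,u_i,\theta_i,I_i)$ be the solutions from part (i), with conductivities $\kappa_i\to0$ and mollified data converging to $U_0$. If $U_0\in H^2$, no mollification is needed. Proposition \ref{Puni} holds uniformly in $i$. In particular $\nabla u_i$ is bounded in $L^4_{\rm loc}$, and $\theta_i$ and $\rho_i^{-1}$ are bounded in every $L^q_{\rm loc}$, $q<\infty$. Here local spaces refer to $\R^3\times[0,\infty)$. We pass to subsequences freely and denote weak limits by a bar.

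\subsection{Compactness of the flux and the vorticity}

The bounds on $\nabla u_i$ and $\dot u_i$, and parabolic regularity for $j_i$, give $(u_i,j_i,\nabla j_i)\to(u,j,\nabla j)$ in every $L^q_{\rm loc}$. Let $P_i=\rho_i\theta_i$ and
\[
\rho=\overline{\rho_i},\qquad P=\overline{P_i},\qquad\theta=P/\rho,\qquad d_i=\theta_i-\theta .
\]
By convexity $\rho^{-1}\le\overline{\rho_i^{-1}}$. So $\rho^{-1}$ and $\theta$ lie in every $L^q_{\rm loc}$. Also $\theta\ge\frac1{2M}$ and $\overline{\rho_id_i}=0$.

By interior elliptic regularity, $\nabla K_i$ is bounded in $L^2$ on compact subsets of $\{t>0\}$. The time derivatives of $F_i$ and $\curl u_i$ are bounded there in $L^2_tH^{-2}_x$, by the equations. The Aubin--Lions lemma and the $L^4$ bound imply
\[
\nu\dv(u_i-u)-(P_i-P)\to0,\qquad\curl(u_i-u)\to0\qquad\text{in }L^3_{\rm loc}.
\]
Define the oscillation defects
\[
\cO_1=\overline{\rho_i\log\rho_i}-\rho\log\rho\gtrsim\overline{(\rho_i-\rho)^2},\qquad\cO_2=\overline{\rho_id_i^2}=\overline{\rho_i\theta_i^2}-P^2/\rho .
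\]
Apply the div--curl estimate to $\varphi(u_i-u)$, for arbitrary cutoffs $\varphi$. Since $P_i-P=\rho_id_i+\theta(\rho_i-\rho)$, we obtain, almost everywhere,
\begin{equation}\label{dc}
\overline{|\nabla u_i-\nabla u|^s}\lesssim\overline{|P_i-P|^s}\lesssim\overline{|d_i|^s}+\theta^s\cO_1,\qquad s=2,3 .
\end{equation}

\subsection{Strong convergence of the density and the temperature}

We use the commutator lemma of DiPerna and Lions \cite{DL}: if $\nabla u\in L^4_{\rm loc}$ and $g\in L^4_{\rm loc}$, the commutator of spatial mollification with $g\mapsto\dv(gu)$ tends to zero in $L^2_{\rm loc}$. It justifies the chain rules below. As in \cite{Lions}, the continuity equations give
\begin{equation}\label{O1}
\partial_t\cO_1+\dv(\cO_1u)=-\overline{(\rho_i-\rho)\dv(u_i-u)}\lesssim\overline{d_i^2}+\theta^2\cO_1 .
\end{equation}
Multiplying the temperature equation by $\theta_i$ gives
\[
\tfrac34\big(\partial_t(\rho_i\theta_i^2)+\dv(\rho_i\theta_i^2u_i)\big)\le\tfrac{\kappa_i}2\Delta\theta_i^2+\theta_if_i .
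\]
On the other hand, the limit equation $\frac32(\partial_tP+\dv(Pu))=\overline{f_i}$ and the continuity equation give $\frac34(\partial_t(P^2/\rho)+\dv(uP^2/\rho))=\theta\overline{f_i}$. Hence
\begin{equation}\label{O2}
\tfrac34\big(\partial_t\cO_2+\dv(\cO_2u)\big)\le\overline{d_if_i}.
\end{equation}
The data converge strongly, so \eqref{O1} and \eqref{O2} hold with zero initial values.

Let $f$ be the expression in \eqref{mat} evaluated at $(\rho,u,\theta,j)$, and let $H=|\nabla u|+\theta$. Note that $H\ge\frac1{2M}$. By \eqref{B},
\[
d_i\big(b(\theta_i)-b(\theta)\big)\ge c|d_i|^{\alpha+1}.
\]
The expression $Q-P\dv u$ is quadratic in $(\nabla u,P)$. Therefore \eqref{dc} gives
\[
\overline{d_i(f_i-f)}\le\overline{CHd_i^2+C|d_i|^3-c|d_i|^{\alpha+1}}+CH^3\cO_1 .
\]
Since $\alpha>2$, the term $|d_i|^3$ is absorbed by its two neighbours. Also $\overline{d_i}=\rho^{-1}\overline{(\rho-\rho_i)d_i}$. Thus $\cO=\cO_1+\frac34\cO_2$ satisfies
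\begin{gather*}
\partial_t\cO+\dv(\cO u)\le CH^3\cO+\overline{\Psi_i},\\
\Psi_i=|f|\rho^{-1}|\rho_i-\rho||d_i|+CHd_i^2-c|d_i|^{\alpha+1}.
\end{gather*}
Where $\rho_i\ge\rho/2$, we use $d_i^2\le2\rho^{-1}\rho_id_i^2$. Where $\rho_i<\rho/2$, we have $\frac12\le\rho^{-1}|\rho_i-\rho|\le1$, and Young's inequality gives $\Psi_i\lesssim|f|^{3/2}+H^3$. In both cases
\[
\Psi_i\lesssim H_1\big((\rho_i-\rho)^2+\rho_id_i^2\big),\qquad H_1:=\rho^{-2}(|f|^{3/2}+H^3)\in L^{5/4}_{\rm loc}.
\]
Consequently $\partial_t\cO+\dv(\cO u)\le CH_1\cO$. For $\delta>0$, the function $\cO^\delta=\rho\log(1+\cO/(\delta\rho))$ then satisfies
\[
\partial_t\cO^\delta+\dv(\cO^\delta u)\le C\rho H_1,\qquad\cO^\delta|_{t=0}=0 .
\]
Since $|u|\le1$, integration over the cones $\{|x|+t\le R\}$ bounds $\cO^\delta$ in $L^1_{\rm loc}$, uniformly in $\delta$. Letting $\delta\to0$ forces $\cO=0$.

Hence $\rho_i\to\rho$ and $\sqrt{\rho_i}\,d_i\to0$ in $L^2_{\rm loc}$. By the bounds on $\rho_i^{-1}$ and $\theta_i$, we get $(\rho_i,\theta_i)\to(\rho,\theta)$ in every $L^q_{\rm loc}$, $q<\infty$. By \eqref{dc}, $\nabla u_i\to\nabla u$ in $L^3_{\rm loc}$. We can therefore pass to the limit in every term of \eqref{sys}, including the viscous heating. The bounds of Proposition \ref{Puni} pass to the limit by lower semicontinuity. This completes the proof of Theorem \ref{T3}.\qed

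\section{Appendix}

The first lemma collects consequences of the Gagliardo--Nirenberg inequalities; see \cite{MB,Nir}.

\begin{lemma}\label{A1}
Let $0\le l\le k$ and $\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}=\frac12$, with $p_2,p_3<\infty$. Then
\[
\|\nabla^lg_1\,\nabla^{k-l}g_2\|\lesssim\|g_1\|_{p_1}\|\nabla^kg_2\|_{p_2}+\|\nabla^kg_1\|_{p_3}\|g_2\|_{p_4}.
\]
A product of $s$ derivatives of $U$, of total order $k$, is bounded in $L^2$ by $C\|U\|_\infty^{s-1}\|\nabla^kU\|$. In particular, if $\Psi$ is smooth near a compact convex set containing the range of $U$, then $\|\nabla^k\Psi(U)\|\lesssim\|\nabla^kU\|$ for $k\ge1$. If $\Psi$ vanishes to second order at $0$, then $\|\nabla^k\Psi(U)\|\lesssim\|U\|_\infty\|\nabla^kU\|$ for $k\ge0$.
\end{lemma}

The next lemma contains the classical Dini and log-Lipschitz estimates for the Newtonian potential. They follow by splitting the kernel into its near and far parts; compare \cite{BKM,MB}.

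\begin{lemma}\label{A2}
Let $g\in L^2\cap L^\infty$ and $\omega_g(d)=\sup_{|x-x'|\le d}|g(x)-g(x')|$. Then
\[
\|\nabla^2\Delta^{-1}g\|_\infty\lesssim\|g\|_6+\int_0^1\omega_g(s)\frac{{\rm d}s}s,\qquad
\omega_{\nabla\Delta^{-1}g}(d)\lesssim\|g\|_{L^6\cap L^\infty}\,d\Big(1+\log_+\frac1d\Big).
\]
\end{lemma}

\begin{lemma}\label{A3}
Let $\kappa>0$ and $\mathcal Q=B_r(x_0)\times(t_0-r^2,t_0]$. Suppose that in $\mathcal Q$ we have $\partial_t\rho+\dv(\rho u)=0$, $B^{-1}\le\rho\le B$ and $r|u|\le B$. If $\vt$ is a continuous strong solution of $\frac32\rho\dot\vt-\kappa\Delta\vt=f$, then
\[
|\vt(x_0,t_0)|\le C\Big(\frac1{|\mathcal Q|}\int_{\mathcal Q}\vt^2\Big)^{1/2}+Cr^2\Big(\frac1{|\mathcal Q|}\int_{\mathcal Q}|f|^{8/3}\Big)^{3/8},\qquad C=C(B,\kappa).
\]
\end{lemma}

\begin{proof}
Rescale to $r=1$. By the continuity equation, testing with $\pm\varphi^2(\pm\vt-l)_+$ gives the same energy inequalities for the truncations as for the heat equation with source $f$. The local boundedness theorem \cite[Ch.~II, \S6 and Ch.~III, \S8]{LSU} uses only these inequalities. It applies because $8/3>5/2$.
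\end{proof}

\end{document}
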